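\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\K{\mathbb{K}}
\def\calP{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}[theo]{Lemma}

\title{A short proof of the criteria for a linear map\\
to lie in an orthogonal or symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Seguins Pazzis characterized, over every field, the linear maps that preserve
some symplectic form, some regular symmetric bilinear form or some regular
quadratic form. We give a short proof of his theorems. The symplectic case is
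settled by one construction, which is the same over all fields. The other cases
are deduced from it: in characteristic not $2$ by shortening Jordan blocks, and
in characteristic $2$ by prescribing a quadratic form on a basis. We also give
short proofs of his refinements on nonalternate forms and on the Arf invariant.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\K$ be any field and $\overline{\K}$ an algebraic closure of it. All vector
spaces are finite-dimensional, and matrices of size $0$ are allowed. We write
$\sim$ for similarity, $C(P)$ for the companion matrix of a monic polynomial
$P\in\K[t]$, and $J_k(\lambda)$ for the Jordan block of size $k$ with eigenvalue
$\lambda$. The number of blocks $J_k(\lambda)$ of an endomorphism or matrix $u$ is
denoted by $\nu_k(u,\lambda)$.

A bilinear form is \textbf{regular} if it is non-degenerate, \textbf{alternate} if
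$b(x,x)=0$ for all $x$, and \textbf{symplectic} if it is both. A quadratic form
$q$ is regular if its polar form $(x,y)\mapsto q(x+y)-q(x)-q(y)$ is regular.
We use the terminology of \cite{dSP}.

\begin{Def}
An automorphism, or an invertible matrix, is called \textbf{essentially
symplectic} if it preserves a symplectic form, \textbf{essentially
bilin-orthogonal} if it preserves a regular symmetric bilinear form, and
\textbf{essentially orthogonal} if it preserves a regular quadratic form.
\end{Def}

These properties are invariant under similarity and pass to direct sums, and the
last two coincide if $\car(\K)\neq 2$. The problem is to read them off the
rational canonical form.

For $\car(\K)\neq2$, the answer is contained in the classification of isometries
(Wall \cite{Wall}, Milnor \cite{Milnor}, Sergeichuk \cite{Sergeichuk}). There are
direct treatments by Gongopadhyay and Kulkarni \cite{GK}, in large
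characteristic, and by Jouve and Rodriguez-Villegas \cite{JRV}, who use Bezoutians
and also assume $\car(\K)\neq 2$. The answer over all fields is due to de Seguins
Pazzis \cite{dSP}. He builds recursive Gram matrices for the Jordan blocks with
eigenvalue $\pm1$. For the other blocks he descends from $\overline{\K}$ when $\K$
is infinite, and uses hermitian forms over a field extension when $\K$ is finite.
The proof below dispenses with all three constructions.

\subsection{Main results}

\begin{Def}
For a monic $P\in\K[t]$ of degree $d$ with $P(0)\neq0$, put
$P^\#:=P(0)^{-1}t^dP(t^{-1})$. Call $P$ a \textbf{palindromial} if $P^\#=P$, and an
\textbf{even palindromial} if in addition $d$ is even and $P(0)=1$.
\end{Def}

\begin{Def}
Let $S$ be a set of positive integers. A matrix $A$ is \textbf{$S$-paired} if
$\nu_k(A,1)$ and $\nu_k(A,-1)$ are even for every $k\in S$.
\end{Def}

The next two statements are Theorems 2 to 5 of \cite{dSP}, where invariant factors
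are called elementary factors.

\begin{theo}\label{main}
Consider one of the following three cases.
\begin{center}
\begin{tabular}{llll}
Case & Field & Property & $S$\\ \hline
{\rm(a)} & arbitrary & essentially symplectic & $\{1,3,5,\dots\}$\\
{\rm(b)} & $\car(\K)\neq2$ & essentially orthogonal & $\{2,4,6,\dots\}$\\
{\rm(c)} & $\car(\K)=2$ & essentially bilin-orthogonal & $\{3,5,7,\dots\}$
\end{tabular}
\end{center}
For $A\in\GL_n(\K)$, these five conditions are equivalent:
\begin{enumerate}[(i)]
\item $A$ has the property in the table.
\item $A$ is $S$-paired and $A\sim A^{-1}$.
\item $A$ is $S$-paired and $\rk(A-\lambda I_n)^k=\rk(A-\lambda^{-1}I_n)^k$ for all
$k\geq1$ and all $\lambda\in\overline{\K}\smallsetminus\{0,1,-1\}$.
\item $A$ is $S$-paired and its invariant factors are palindromials.
\item $A\sim B\oplus B^{-1}\oplus C$ with $B$ and $C$ invertible, where the
invariant factors of $C$ are palindromials and $\nu_k(C,\pm1)=0$ for all $k\in S$.
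\end{enumerate}
\end{theo}

\begin{theo}\label{mainquad}
In characteristic $2$, an automorphism is essentially orthogonal if and only if it
is essentially symplectic.
\end{theo}

We take for granted only that alternate forms have even rank, and the theory of
the rational canonical form. The latter includes the facts that $A\sim A^T$ and
that similarity is unaffected by extending the field.

\paragraph{Sources of the arguments.}
Lemma \ref{parity} is the rank argument of \cite[Section 3.1]{dSP}, freed from the
preliminary reduction to unipotent maps. Constructing an invariant form from a
linear form on $\K[t]/(P)$, as in Lemma \ref{cyclic}, goes back at least to
Springer \cite{Springer}; in matrix terms it gives Toeplitz matrices, as in
\cite{HS}. The form we choose is, up to sign, the skew Bezoutian of $P$ and
$P+t^m$, which appears as an example in \cite[Section 3]{JRV}. There its
regularity comes from a resultant formula; we check it directly, in every
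characteristic. The form $b(x,(u-u^{-1})y)$ of Lemma \ref{shift} is classical, and
is used in \cite[Section 3.1]{GK} for maps without the eigenvalues $\pm1$. Lemma
\ref{lift} is known over finite fields \cite{Dye,Inglis}. The values prescribed in
its proof are those of Wall's form \cite{Wall}, and \cite{dSP} uses the same recipe
for a single Jordan block.

The simplification comes from the way these ideas are combined. Lemma \ref{cyclic}
treats the even-sized Jordan blocks for $\pm1$ together with everything that has no
eigenvalue $\pm1$, so that no polynomial has to be factored into irreducibles.
Lemma \ref{shift} is applied to maps that \emph{do} have the eigenvalues $\pm1$, and
then both directions of case (b) follow from case (a). Lemma \ref{lift} is applied
to the whole space, which makes Theorem \ref{mainquad} independent of any canonical
form.

\paragraph{Structure of the paper.}
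Section \ref{reduction} shows that conditions (ii) to (v) are equivalent. Section
\ref{symplectic} proves case (a), and Section \ref{others} completes the proofs of
Theorems \ref{main} and \ref{mainquad}. Sections \ref{nonalt} and \ref{arf} are not
needed for these theorems; they recover the refinements in Sections 5 and 6 of
\cite{dSP}.

\section{Reducing the problem to two kinds of blocks}\label{reduction}

The equivalence (ii) $\Leftrightarrow$ (iii) follows from the Jordan form over
$\overline{\K}$, because $\rk(A^{-1}-\lambda I_n)^k=\rk(A-\lambda^{-1}I_n)^k$. Since
$C(P)^{-1}\sim C(P^\#)$, the invariant factors of $A^{-1}$ arise from those of $A$ by
applying $\#$. This gives (ii) $\Leftrightarrow$ (iv). If (v) holds, then
$C\sim C^{-1}$, so $A\sim A^{-1}$, and $\nu_k(A,\pm1)=2\nu_k(B,\pm1)$ for $k\in S$.
Thus (v) $\Rightarrow$ (ii).

Now suppose that $A\sim A^{-1}$. Remove all factors $t\pm1$ from an invariant factor
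of $A$. The roots of what remains come in pairs $\lambda\neq\lambda^{-1}$ with equal
multiplicities, so what remains is an even palindromial. Hence
\begin{equation}\label{dec}
A\sim C(R_1)\oplus\cdots\oplus C(R_s)\oplus\bigl(\text{Jordan blocks for }\pm1\bigr),
\end{equation}
where the $R_i$ are even palindromials without the roots $\pm1$. Each summand is
similar to its inverse, so conversely every matrix of the form \eqref{dec} is
similar to its inverse.

If $A$ is also $S$-paired, its Jordan blocks for $\pm1$ with size in $S$ add up to
$B\oplus B\sim B\oplus B^{-1}$ for some $B$. Taking for $C$ the sum of the other
summands in \eqref{dec} proves (ii) $\Rightarrow$ (v).

It remains to prove (i) $\Leftrightarrow$ (ii). Note that (i) always implies
$A\sim A^{-1}$: if $A^TGA=G$ with $G$ invertible, then $A^{-1}=G^{-1}A^TG\sim A$.

\section{The case of symplectic forms}\label{symplectic}

\subsection{Jordan blocks of odd size}

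\begin{lemme}\label{parity}
Let $u$ preserve a regular bilinear form $b$, let $\eta=\pm1$ and let $k\geq0$. If
$b$ is alternate on $\im(u-\eta\id)^k$, then $\nu_{2k+1}(u,\eta)$ is even.
\end{lemme}

\begin{proof}
Put $v:=u-\eta\id$ and $r_j:=\rk v^j$. Since $u^{-1}-\eta\id=-\eta u^{-1}v$, we have
\[
b(v^jx,v^jy)=b\bigl(x,(-\eta u^{-1})^jv^{2j}y\bigr).
\]
This bilinear form has rank $r_{2j}$, and it is alternate for $j\geq k$. So
$\nu_{2k+1}(u,\eta)=r_{2k}-2r_{2k+1}+r_{2k+2}$ is even.
\end{proof}

\subsection{Companion matrices}

\begin{lemme}\label{cyclic}
If $P$ is an even palindromial of degree $2m>0$, then $C(P)$ is essentially
symplectic.
\end{lemme}

\begin{proof}
The matrix $C(P)$ represents multiplication by $t$ on $V:=\K[t]/(P)$. In this
algebra $t$ is invertible and $P(t^{-1})=0$, so there is a $\K$-algebra involution
$f\mapsto\bar f$ with $\bar t=t^{-1}$. The powers $t^k$ with $-m<k\leq m$ form a basis
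of $V$. Let $\ell(f)$ be the coordinate of $f$ on $t^m$, and put
\[
b(f,g):=\ell(\bar f g).
\]
Multiplication by $t$ preserves $b$, since $\bar t\,t=1$.

\emph{The form is regular.} If $g\neq0$ and $t^k$ is the highest basis vector
occurring in $g$, then $b(t^{k-m},g)=\ell(t^{m-k}g)$ is the coordinate of $g$ on
$t^k$, which is nonzero.

\emph{The form is alternate.} We have $\ell(t^k)=0$ for $|k|<m$ and $\ell(t^m)=1$.
Applying $\ell$ to $t^{-m}P(t)=0$ gives $\ell(t^{-m})=-1$. So
$\ell(\bar f)=-\ell(f)$ holds on the basis, hence on $V$, and $b$ is skew-symmetric.
Moreover $b(t^k,t^k)=\ell(1)=0$ for each basis vector.
\end{proof}

\subsection{Proof of Theorem \ref{main} in case (a)}

Lemma \ref{parity} gives (i) $\Rightarrow$ (ii). Conversely, assume (ii), and write
$A\sim B\oplus B^{-1}\oplus C$ as in Section \ref{reduction}. The summands of $C$ are
the $C(R_i)$ and blocks $J_{2k}(\eta)\sim C((t-\eta)^{2k})$ with $\eta=\pm1$. Lemma
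\ref{cyclic} applies to all of them. Finally,
$B\oplus B^{-1}\sim B\oplus(B^T)^{-1}$, and the latter preserves the symplectic form
with matrix $\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$. \qed

\section{The case of symmetric and quadratic forms}\label{others}

\subsection{Characteristic not $2$}

For $u\in\GL(V)$, let $u'$ be the automorphism induced by $u$ on
$V/\Ker(u^2-\id)$. This operation turns a summand $C(P)$ into
$C\bigl(P/\gcd(P,t^2-1)\bigr)$. In characteristic not $2$, it therefore shortens
every Jordan block for $\pm1$ by one and leaves the $C(R_i)$ in \eqref{dec}
unchanged.

\begin{lemme}\label{shift}
Let $\car(\K)\neq2$. If $u$ is essentially orthogonal, then $u'$ is essentially
symplectic. If $u$ is essentially symplectic, then $u'$ is essentially orthogonal.
\end{lemme}

\begin{proof}
Let $u$ preserve a regular form $b$ with $b(y,x)=\varepsilon b(x,y)$, where
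$\varepsilon=\pm1$. The form
\[
b'(x,y):=b\bigl(x,(u-u^{-1})y\bigr)=b(x,uy)-\varepsilon b(y,ux)
\]
is $u$-invariant. By the second expression $b'(y,x)=-\varepsilon b'(x,y)$, and by
the first its radical is $\Ker(u^2-\id)$. So it induces a regular $u'$-invariant
form of the opposite symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(b)}]
If $A$ is essentially orthogonal, then $A'$ is essentially symplectic. By case (a),
$\nu_{2k}(A,\pm1)=\nu_{2k-1}(A',\pm1)$ is even for all $k\geq1$.

Conversely, assume (ii), and lengthen each Jordan block for $\pm1$ in \eqref{dec} by
one. The resulting matrix $M$ satisfies (ii) of case (a), so it is essentially
symplectic. Hence $A\sim M'$ is essentially orthogonal.
\end{proof}

\subsection{Characteristic $2$}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(c)}]
If $u$ preserves a regular symmetric form $b$, then
\begin{equation}\label{alt}
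b(ux-x,ux-x)=b(ux,ux)+b(x,x)=0 .
\end{equation}
So Lemma \ref{parity} applies for all $k\geq1$, and (ii) holds.

Conversely, assume (ii). Collecting the blocks $J_1(1)$ in \eqref{dec} gives
$A\sim A_0\oplus I_r$, where $A_0$ satisfies (ii) of case (a). Then $A_0$ preserves a
symplectic form, which is symmetric in characteristic $2$, and $I_r$ preserves the
standard dot product.
\end{proof}

The polar form of a regular quadratic form is symplectic in characteristic $2$. So
Theorem \ref{mainquad} follows from the next lemma.

\begin{lemme}\label{lift}
Let $\car(\K)=2$, and let $u\in\GL(V)$ preserve an alternate form $b$. Then $u$
preserves a quadratic form whose polar form is $b$.
\end{lemme}

\begin{proof}
Let $(x_1,\dots,x_r)$ be a basis of a complement of $\Ker(u-\id)$. The vectors
$y_i:=ux_i-x_i$ are linearly independent; extend them to a basis $(y_1,\dots,y_n)$
of $V$, and put
\[
q\Bigl(\sum_i\xi_iy_i\Bigr):=\sum_{i\leq r}b(x_i,y_i)\,\xi_i^2
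+\sum_{i<j}b(y_i,y_j)\,\xi_i\xi_j .
\]
Then $q$ has polar form $b$, and $q(y_i)=b(x_i,y_i)$ for $i\leq r$. Hence
\[
q(ux_i)=q(x_i)+q(y_i)+b(x_i,y_i)=q(x_i).
\]
The quadratic form $q\circ u-q$ has zero polar form, so its zeros form a subspace.
That subspace contains the $x_i$ and $\Ker(u-\id)$, so it is $V$.
\end{proof}

Theorems \ref{main} and \ref{mainquad} are now proved in full.

\section{A refinement for nonalternate forms}\label{nonalt}

\begin{theo}
Let $\car(\K)=2$, let $\dim V$ be even and let $u\in\GL(V)$. Then $u$ preserves a
regular nonalternate symmetric bilinear form if and only if $u$ is essentially
symplectic and has the eigenvalue $1$.
\end{theo}

\begin{proof}
Suppose that $u$ preserves such a form. By \eqref{alt}, $u-\id$ is not onto, so $1$
is an eigenvalue. By case (c) of Theorem \ref{main} and a dimension count in
\eqref{dec}, $\nu_1(u,1)$ is even. So case (a) applies.

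Conversely, let $u$ preserve a symplectic form $b$ and have the eigenvalue $1$.
Choose a linear form $f\neq0$ with $f\circ u=f$. The symmetric form
$c(x,y):=b(x,y)+f(x)f(y)$ is invariant, and it is nonalternate since
$c(x,x)=f(x)^2$. If $c(x,\cdot)=0$, then $f(x)=0$, so $b(x,\cdot)=0$ and $x=0$.
\end{proof}

Over a perfect field of characteristic $2$, every regular nonalternate symmetric
form has an orthonormal basis \cite{Albert}. In that case the theorem describes the
matrices of even size that are similar to some $M$ with $M^TM=I$.

\section{A refinement for the Arf invariant}\label{arf}

Let $\car(\K)=2$ and $\calP(x):=x^2+x$. We use the following facts \cite{Arf}. If $q$
is a regular quadratic form and $(e_1,\dots,e_m,f_1,\dots,f_m)$ is a symplectic basis
for its polar form, then the class $\Delta(q)$ of $\sum_i q(e_i)q(f_i)$ in
$\K/\calP(\K)$ depends only on $q$. It is additive on orthogonal sums and vanishes on
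hyperbolic forms. If $\K$ is finite, then $\K/\calP(\K)$ has order $2$, and
$\Delta(q)=0$ only when $q$ is hyperbolic.

\begin{theo}\label{arftheo}
Let $\car(\K)=2$ and let $u$ be essentially symplectic.
\begin{enumerate}[(a)]
\item If $1$ is an eigenvalue of $u$, then every element of $\K/\calP(\K)$ equals
$\Delta(q)$ for some $u$-invariant regular quadratic form $q$.
\item Suppose that $1$ is not an eigenvalue. List the eigenvalues in
$\overline{\K}$, with multiplicity, as
$\lambda_1,\lambda_1^{-1},\dots,\lambda_m,\lambda_m^{-1}$, and put
$z:=\sum_i(1+\lambda_i)^{-1}$. Then $\calP(z)\in\K$, and its class is $\Delta(q)$ for
every $u$-invariant regular quadratic form $q$.
\item Suppose in addition that $\K$ is finite. Let $N$ be the number of elementary
divisors of $u$ that are odd powers of irreducible palindromials. The forms in
{\rm(b)} are all hyperbolic if $N$ is even, and all non-hyperbolic if $N$ is odd.
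\end{enumerate}
\end{theo}

\subsection{When $1$ is an eigenvalue}

The following construction is a version of the Eichler--Siegel transformations.

\begin{lemme}\label{inflate}
Suppose that $u\sim J_k(1)^{\oplus d}$, with $k\geq1$, preserves a regular quadratic
form $q$ on $V$. Then the orthogonal sum of $q$ and a hyperbolic form of dimension
$2d$ has an isometry similar to $J_{k+2}(1)^{\oplus d}$.
\end{lemme}

\begin{proof}
Let $b$ be the polar form of $q$, put $v:=u-\id$, and let $W$ be a complement of
$\im v=\Ker v^{k-1}$, so that $\dim W=d$. Choose a bilinear form $c$ on $W$ with
$c(w,w)=q(w)$. On $W^*\oplus V\oplus W$, the form $(f,x,w)\mapsto f(w)+q(x)$ is
preserved by
\[
U(f,x,w):=\bigl(f+b(x,\cdot)|_W+c(w,\cdot),\;u(x+w),\;w\bigr).
\]
As $(U-\id)(f,x,w)=(b(x,\cdot)|_W+c(w,\cdot),\,vx+uw,\,0)$, we get $(U-\id)^{k+2}=0$
and
\[
(U-\id)^{k+1}(0,0,w)=\bigl(b(v^{k-1}w,\cdot)|_W,\,0,\,0\bigr).
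\]
For $w\neq0$, the vector $v^{k-1}w$ is nonzero and fixed by $u$. It is thus
orthogonal to $\im v$, hence not orthogonal to $W$. So $\rk(U-\id)^{k+1}\geq d$, and
$U$ has at least $d$ blocks of size $k+2$. These fill the whole space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arftheo}{\rm(a)}]
For $a\in\K$, the form $x^2+xy+ay^2$ has Arf invariant the class of $a$. It is
preserved by the identity and by $(x,y)\mapsto(x+y,y)$, that is, by
$J_1(1)^{\oplus2}$ and by $J_2(1)$. By Lemma \ref{inflate} and induction, each of
$J_{2k-1}(1)^{\oplus2}$ and $J_{2k}(1)$ preserves regular forms of every Arf
invariant. By Theorems \ref{main} and \ref{mainquad}, $u$ is the direct sum of one of
these and an essentially orthogonal map. The additivity of $\Delta$ finishes the
proof.
\end{proof}

\subsection{When $1$ is not an eigenvalue}

We express $\Delta(q)$ through the second coefficient of a characteristic
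polynomial, a device found in \cite[\S7]{KMRT}. Let $s(M)$ be the sum of the
principal $2\times2$ minors of $M$. If $M$ has the eigenvalues
$\alpha_1,\alpha_1+1,\dots,\alpha_m,\alpha_m+1$, its characteristic polynomial is
$\prod_i(t^2+t+\calP(\alpha_i))$, so
\begin{equation}\label{second}
s(M)=\binom m2+\calP(\alpha_1+\cdots+\alpha_m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{arftheo}{\rm(b)}]
Let $q$ be an invariant regular form with polar form $b$, and put
$T:=(\id+u)^{-1}$. For $y=Tx$ we have
\[
q(x)=q(y+uy)=b(y,uy)=b(Tx,x).
\]
The adjoint of $T$ is $(\id+u^{-1})^{-1}=\id+T$. In a symplectic basis
$(e_1,\dots,e_m,f_1,\dots,f_m)$, the matrix of $T$ is therefore
\[
\begin{bmatrix}D&E\\F&I_m+D^T\end{bmatrix}\qquad\text{with $E$ and $F$ symmetric,}
\]
and $q(e_i)=F_{ii}$, $q(f_i)=E_{ii}$. The off-diagonal terms of $\tr(EF)$ cancel in
pairs, so $\sum_iq(e_i)q(f_i)=\tr(EF)$. Comparing principal minors gives
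\[
\tr(EF)=s(T)+s\bigl(D\oplus(I_m+D^T)\bigr).
\]
The eigenvalues of $T$ are the $(1+\lambda_i)^{-1}$ and the
$(1+\lambda_i^{-1})^{-1}=(1+\lambda_i)^{-1}+1$. Applying \eqref{second} to both terms
yields $\tr(EF)=\calP(z)+\calP(\tr D)$, and $\tr D\in\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arftheo}{\rm(c)}]
Let $r:=|\K|$. Write the characteristic polynomial of $u$ as
$QQ^\#P_1\cdots P_h$, where the $P_j$ are irreducible palindromials, possibly
repeated. Then $h\equiv N\pmod2$. We choose the $\lambda_i$ factor by factor.

From $QQ^\#$ take the roots of $Q$; their contribution to $z$ lies in $\K$. A factor
$P_j$ has even degree $2e$ and roots $\lambda^{r^i}$ for $0\leq i<2e$. Here
$\lambda^{r^e}=\lambda^{-1}$, because $\lambda\mapsto\lambda^{-1}$ defines the unique
$\K$-automorphism of order $2$ of $\K(\lambda)$. Take the roots with $0\leq i<e$.
Their contribution $z_j$ to $z$ satisfies
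\[
z_j^r+z_j=(1+\lambda^{-1})^{-1}+(1+\lambda)^{-1}=1 .
\]
Hence $z^r=z+h$, and $z\in\K$ exactly when $h$ is even. Since $\calP$ is additive
with kernel $\{0,1\}$, we have $\calP(z)\in\calP(\K)$ exactly when $z\in\K$. Now apply
(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert} A.~A. Albert, Symmetric and alternate matrices in an arbitrary
field, I, \emph{Trans. Amer. Math. Soc.} \textbf{43} (1938), 386--436.

\bibitem{Arf} C. Arf, Untersuchungen \"uber quadratische Formen in K\"orpern der
Charakteristik 2, I, \emph{J. Reine Angew. Math.} \textbf{183} (1941), 148--167.

\bibitem{Dye} R.~H. Dye, Interrelations of symplectic and orthogonal groups in
characteristic two, \emph{J. Algebra} \textbf{59} (1979), 202--221.

\bibitem{GK} K. Gongopadhyay and R.~S. Kulkarni, On the existence of an invariant
non-degenerate bilinear form under a linear map, \emph{Linear Algebra Appl.}
\textbf{434} (2011), 89--103; arXiv:0903.0826.

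\bibitem{HS} R.~A. Horn and V.~V. Sergeichuk, Canonical matrices of bilinear and
sesquilinear forms, \emph{Linear Algebra Appl.} \textbf{428} (2008), 193--223;
arXiv:0709.2408.

\bibitem{Inglis} N.~F.~J. Inglis, The embedding $O(2m,2^k)\leq Sp(2m,2^k)$,
\emph{Arch. Math.} \textbf{54} (1990), 327--330.

\bibitem{JRV} F. Jouve and F. Rodriguez-Villegas, On the bilinear structure
associated to Bezoutians, arXiv:1004.4208.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of
Involutions}, Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

\bibitem{Milnor} J. Milnor, On isometries of inner product spaces, \emph{Invent.
Math.} \textbf{8} (1969), 83--97.

\bibitem{dSP} C. de Seguins Pazzis, When does a linear map belong to at least one
orthogonal or symplectic group?, \emph{Linear Algebra Appl.} \textbf{436} (2012),
1385--1405; arXiv:1008.4458.

\bibitem{Sergeichuk} V.~V. Sergeichuk, Classification problems for systems of forms
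and linear mappings, \emph{Math. USSR-Izv.} \textbf{31} (1988), 481--501.

\bibitem{Springer} T.~A. Springer, On symplectic transformations (translation of his
1951 thesis), arXiv:2112.01026.

\bibitem{Wall} G.~E. Wall, On the conjugacy classes in the unitary, symplectic and
orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
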